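\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tor}{\mathbb T^d}
\newcommand{\li}[1]{\|#1\|_{L^\infty}}
\newcommand{\lt}[1]{\|#1\|_{L^2}}
\newcommand{\lo}[1]{\|#1\|_{L^1}}
\newcommand{\bs}{\beta^\sharp}

\begin{document}

\title[Sharp thresholds for the advection--diffusion equation]{Sharp thresholds for non-uniqueness in the advection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular in time an incompressible drift $b$ must be for the advection--diffusion equation to lose uniqueness. Let $B(t)$ be the largest integral of $\|b\|_{L^\infty_x}$ over a set of times of measure $t$. If $\int_0B^{-2}\,dt=\infty$, then distributional solutions with bounded energy are unique, and neither smoothness nor an energy inequality is needed. Every majorant for the drift that violates this condition admits a bounded counterexample that is smooth for positive time. We also find the exact thresholds for solutions that lie in $L^p_t$ for all finite $p$, for square integrable solutions, and for arbitrary distributional solutions. For $2<p<\infty$, the $L^{2,\infty}_tL^\infty_x$ norm of the drift at which uniqueness in $L^p_tL^2_x$ is lost is comparable to $\sqrt{p-2}$. These results give sharp forms of three recent theorems of Cheskidov and Liu.
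\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and give $\tor=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure. We consider
\begin{equation}\label{adv}
\begin{cases}
\partial_t\rho+b\cdot\nabla\rho-\Delta\rho=0,\\
\dv b=0,\\
\rho|_{t=0}=0,
\end{cases}
\end{equation}
with a drift $b\in L^1(0,1;L^\infty(\tor))$. By a \emph{solution} of \eqref{adv} we mean a real function with $\rho,b\rho\in L^1((0,1)\times\tor)$ and
\begin{equation}\label{weak}
\int_0^1\!\!\int_{\tor}\rho\,(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)\,dx\,dt=0
\quad\text{for all }\varphi\in C_c^\infty([0,1)\times\tor).
\end{equation}
By linearity, uniqueness for the zero datum gives uniqueness for every datum.

Cheskidov and Liu \cite{CL} recently constructed a bounded nonzero solution, and an unbounded one in $\bigcap_{p<\infty}L^p_tL^\infty_x$, for drifts satisfying
\begin{equation}\label{GA}
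\int\li{b(t)}^2\exp\!\big[-A\log^{3/4}(e+\li{b(t)})\big]\,dt<\infty\qquad\text{for all }A>0.
\end{equation}
They also proved a conditional uniqueness theorem for $b\in L^{2,\infty}_tL^\infty_x$. The gap between these results leads to the question addressed here:
\begin{center}
\emph{Exactly how large must $\li{b(t)}$ be\\ for \eqref{adv} to have a nonzero solution in a given class?}
\end{center}

A \emph{majorant} is a nonincreasing integrable function $\beta:(0,1]\to(0,\infty)$. We write
\[
B(t)=\int_0^t\beta(s)\,ds,
\]
and $f^*$ denotes the nonincreasing rearrangement of a function $f$ on $(0,1)$. Two classes of divergence-free drifts are attached to $\beta$.
\begin{itemize}
\item The rough class $\mathcal R(\beta)$ consists of all $b$ with $(\|b\|_{L^\infty_x})^*\le\beta$ almost everywhere. These drifts may be singular on a dense set of times.
\item The smooth class $\mathcal S(\beta)\subset\mathcal R(\beta)$ consists of all $b\in C^\infty((0,\infty)\times\tor)$ with $\li{b(t)}\le\beta(t)$ for $t\le1$ and $b=0$ for $t\ge1$.
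\end{itemize}
We prove uniqueness in the rough class and construct counterexamples in the smooth class. For $b\in\mathcal S(\beta)$, solutions are smooth for $t>0$ and extend to all times with exponential decay.

The first two theorems give the exact thresholds in the settings of \cite[Theorems 1 and 2]{CL}.

\begin{theorem}[Threshold for solutions in every $L^p_t$]\label{T1}
Let $\beta$ be a majorant.
\begin{enumerate}
\item[\rm(i)] Suppose that $\beta\in L^q(0,1)$ for some $q>1$ and that
\begin{equation}\label{density}
\limsup_{s\to0}\frac1{\log(1/s)}\int_s^1\frac{dt}{t+B(t)^2}>0.
\end{equation}
Then, for every $b\in\mathcal R(\beta)$, zero is the only solution in $\bigcap_{p<\infty}L^p_tL^2_x$.
\item[\rm(ii)] If either hypothesis of {\rm(i)} fails, there are $b\in\mathcal S(\beta)$ and a solution
\[
\rho\in\bigcap_{p<\infty}L^p_tL^\infty_x\qquad\text{with}\qquad\lim_{t\to0^+}\lt{\rho(t)}=\infty.
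\]
\end{enumerate}
\end{theorem}

Part (i) covers all of $L^{2,\infty}_tL^\infty_x$. Part (ii) applies as soon as $\sqrt t\,\beta(t)\to\infty$, however slowly.

\begin{theorem}[Threshold for bounded energy]\label{T2}
Let $\beta$ be a majorant.
\begin{enumerate}
\item[\rm(i)] If
\begin{equation}\label{osgood}
\int_0^1\frac{dt}{B(t)^2}=\infty,
\end{equation}
then, for every $b\in\mathcal R(\beta)$, zero is the only solution in $L^\infty_tL^2_x$.
\item[\rm(ii)] If \eqref{osgood} fails, there are $b\in\mathcal S(\beta)$ and a solution
\[
\rho\in L^\infty_{t,x}\cap L^2_tH^1_x\qquad\text{with}\qquad\lim_{t\to0^+}\lt{\rho(t)}=1.
\]
\item[\rm(iii)] If \eqref{osgood} fails, there is a divergence-free drift on some interval $[-T,T]$, smooth for $t\ne0$ and with $\li{b(t)}\le\beta(|t|)$, for which one smooth datum at $t=-T$ has infinitely many solutions in $L^\infty_{t,x}\cap L^2_tH^1_x$ that satisfy the local energy inequality
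\begin{equation}\label{LEI}
\partial_t\rho^2+\dv(b\rho^2)-\Delta\rho^2+2|\nabla\rho|^2\le0.
\end{equation}
\end{enumerate}
\end{theorem}

For a fixed finite $p>2$, uniqueness depends on the size of
\[
\|b\|_{L^{2,\infty}_tL^\infty_x}=\sup_{0<t<1}\sqrt t\,(\|b\|_{L^\infty_x})^*(t).
\]

\begin{theorem}[Critical weak-$L^2$ norm]\label{T3}
There are absolute constants $c_*,C_*>0$ such that the following holds for every $2<p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $\|b\|_{L^{2,\infty}_tL^\infty_x}\le c_*\sqrt{p-2}$, then zero is the only solution in $L^p_tL^2_x$.
\item[\rm(ii)] Some $b\in\mathcal S(C_*\sqrt{p-2}\;t^{-1/2})$ admits a nonzero solution in $L^p_tL^\infty_x$.
\end{enumerate}
\end{theorem}

We complete the range with the two largest classes. Here the uniqueness statements are standard, and the point is their optimality.

\begin{theorem}[Endpoint classes]\label{T4}
Let $\beta$ be a majorant.
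\begin{enumerate}
\item[\rm(i)] If $\beta\in L^2$ and $b\in\mathcal R(\beta)$, then zero is the only solution in $L^2_{t,x}$. If $\beta\notin L^2$, some $b\in\mathcal S(\beta)$ admits a nonzero solution in $L^2_tL^\infty_x$.
\item[\rm(ii)] If $\int_0^1\beta(t)t^{-1/2}dt<\infty$ and $b\in\mathcal R(\beta)$, then zero is the only solution. If the integral diverges, some $b\in\mathcal S(\beta)$ admits a nonzero solution.
\end{enumerate}
\end{theorem}

In particular, \eqref{weak} can have nonzero solutions even when $b\in L^2_tL^\infty_x$. On the logarithmic scale, the optimal replacement for \eqref{GA} is as follows.

\begin{corollary}\label{log}
Let $\gamma\ge0$ and $2\le p\le\infty$. Uniqueness in $L^p_tL^2_x$ holds for every divergence-free drift with
\[
\int_0^1\frac{\li{b(t)}^2}{\log^\gamma(e+\li{b(t)})}\,dt<\infty
\]
if and only if $\gamma\le\gamma_p$, where
\[
\gamma_2=0,\qquad\gamma_p=1\quad(2<p<\infty),\qquad\gamma_\infty=2.
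\]
\end{corollary}

The criteria in Theorems~\ref{T1}, \ref{T2} and \ref{T4} are exact as conditions on the majorant. They do not characterize individual drifts. We do not determine the best constants in Theorem~\ref{T3}.

\subsection{Comparison with Previous Results}

\noindent\textbf{Uniqueness.}
Bonicatto, Ciampa and Crippa \cite{BCC} proved that solutions in $L^\infty_tL^2_x$ are parabolic and unique when $b\in L^2_tL^\infty_x$. In \cite[Theorem 3(ii)]{CL} uniqueness was extended to $b\in L^{2,\infty}_tL^\infty_x$, for solutions that are locally in $L^2_tH^1_x$ and satisfy the energy inequality from almost every time. Theorem~\ref{T2}(i) removes both assumptions. It also allows larger drifts, such as $\beta(t)=t^{-1/2}\log^{1/2}(e/t)$. Theorem~\ref{T3}(i) shows that for weak-$L^2$ drifts the energy need not be assumed bounded.

\medskip
\noindent\textbf{Non-uniqueness by inverse cascades.}
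The drifts behind Corollary~\ref{log} satisfy \eqref{GA}, so Theorems~\ref{T1} and \ref{T2} contain \cite[Theorems 1 and 2]{CL}. For weak-$L^2$ drifts, \cite[Theorem 3(i)]{CL} gives a nonzero solution in $\bigcap_{r>0}L^{2,r}_tL^\infty_x$. Theorem~\ref{T3}(ii) reaches $L^p_tL^\infty_x$ for any given finite $p$. It also shows that the drift may have arbitrarily small norm when $p$ is close to $2$.

\medskip
\noindent\textbf{Non-uniqueness of dissipative solutions.}
For each $r<2$, Moerschell and Sorella \cite{MS} found a drift in $L^r_tL^\infty_x$ with non-unique bounded parabolic solutions satisfying \eqref{LEI}. Theorem~\ref{T2}(iii) brings this to the exact threshold. Earlier examples with spatially unbounded drifts came from convex integration \cite{MSz,MSa}. Liss, Luan and Tan \cite{LLT} recently proved sharpness of a different Osgood condition, which concerns the spatial modulus of continuity of the drift in the vanishing diffusivity problem.

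\subsection{Overview of the Proofs}

The first construction (Sections~\ref{S2}--\ref{S5}) follows the diffusion-assisted mechanism of \cite{CL}, which was adapted from Cheskidov, Dai and Palasek \cite{CDP}. An oscillating drift and an oscillating scalar produce a mean flux at a lower frequency, and diffusion removes the rest. We place the next profile in the drift, so that each step is nearly of rank one and errors do not accumulate. We also use Riesz products \cite{Z}, which let many weak interactions contribute to one step. Section~\ref{S7} contains a concentrated variant.

The second construction (Section~\ref{S6}) is an inverse mixing with perturbative diffusion, as in \cite{CL}, where the mixer of \cite{ACM} is used. We use instead Depauw's rotation of a square \cite{D}; see \cite{EZ,HT} for related uses of it. Extended by reflection, this rotation carries one Fourier mode exactly to another through Lipschitz profiles. Pauses between rotations keep the solution near the lowest mode even when the total dissipation is infinite.

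Uniqueness (Section~\ref{S8}) rests on a lower bound for the size of any nonzero solution. The idea that slow transport forces too much dissipation comes from the appendix of \cite{CL}. Splitting the flux according to the size of the drift at each time is in the spirit of \cite{ChLu}. The main new point is an iteration over spatial scales that replaces the energy inequality.

\section{Settings}\label{S2}

All constructions depend only on $x_1,x_2$, and the indices of $x_n,e_n,\partial_n$ are taken modulo $2$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing in space. The letters $c,C$ denote positive constants, which are absolute in Sections~\ref{S2}--\ref{S4}.

\subsection{Heat estimates and the initial datum}

We use the standard bounds
\begin{align}
\|\nabla e^{t\Delta}f\|_{L^p}&\le Ct^{-1/2}\|f\|_{L^p},&&1\le p\le\infty,\label{heat1}\\
\li{e^{t\Delta}f}&\le Ce^{-c\nu^2t}\li f,&&\text{if }\hat f(\xi)=0\text{ for }|\xi|<\nu/2.\label{heat2}
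\end{align}
For a smooth divergence-free drift, the evolution contracts every $L^p$ norm, and locally bounded families of solutions are precompact in $C^\infty_{\rm loc}$. Testing with Fourier modes shows that \eqref{weak} is equivalent to
\begin{equation}\label{duhamel}
\rho(t)=-\int_0^te^{(t-s)\Delta}\dv(b\rho)(s)\,ds.
\end{equation}

\begin{lemma}\label{datum}
Let $b,\rho$ be smooth and satisfy the first two equations of \eqref{adv} for $t>0$. Suppose that $b\rho\in L^1((0,1)\times\tor)$ and that $\rho(\tau_n)\to0$ in distributions for some $\tau_n\to0$. Then $\rho$ is a solution of \eqref{adv}.
\end{lemma}

\begin{proof}
Write Duhamel's formula from time $\tau_n$ and let $n\to\infty$ in each Fourier mode. This gives \eqref{duhamel}, and then $\rho\in L^1_{t,x}$ by \eqref{heat1}.
\end{proof}

\subsection{Choice of parameters}

The strength of the majorant at frequency $\nu\ge1$ is
\[
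\bs(\nu)=\nu^{-1}\beta(\nu^{-2}).
\]
For each $n\ge0$ we choose a power of two $\mu_n\ge2$, an integer $m_n\ge1$, and a unit vector $(c_{n,j})_{0\le j<m_n}$ with nonnegative entries. We require $m_n$ to be nondecreasing. For $n\ge1$ we also choose a gain $\kappa_n$. Put
\begin{gather*}
\nu_{n,j}=4^j\mu_n,\qquad Q_n=4^{m_n},\qquad\Lambda_n=Q_n\mu_n,\qquad X_n=\mu_n/\mu_{n-1},\\
s_n=\Lambda_n^{-2},\qquad t_n=\mu_n^{-2},\qquad a_n=\prod_{i=1}^n\frac2{\kappa_i}.
\end{gather*}
The parameters are \emph{admissible} if, for all $n\ge1$ and $j<m_n$,
\begin{equation}\label{adm}
4\le\kappa_n\le\delta^2\frac{X_n}{Q_{n-1}^2},\qquad\kappa_nc_{n,j}\le\bs(\nu_{n,j}).
\end{equation}
Here $\delta$ is a small absolute power of $1/2$, fixed in Lemma~\ref{iteration}. In particular,
\begin{equation}\label{sep}
s_{n-1}/t_n=X_n^2/Q_{n-1}^2\ge X_n\ge\delta^{-2}.
\end{equation}

\subsection{Building Blocks}

Fix $0\le\chi\in C_c^\infty((\frac12,1))$ with $\int\chi(s)e^{-s}ds=2$. Define the following functions of one space variable:
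\begin{align*}
g_n(x)&=\operatorname{Im}\prod_{j<m_n}\big(1+\mathrm ic_{n,j}\sin(\nu_{n,j}x)\big),&f_n(t)&=e^{t\Delta}g_n',\\
\Psi_n(t,x)&=\kappa_n\sum_{j<m_n}c_{n,j}\,\chi(\nu_{n,j}^2t)\sin(\nu_{n,j}x),&u_n&=\partial_x\Psi_n.
\end{align*}
The drift is $b=\sum_{n\ge1}b_n$, where
\[
b_n=\Psi_n(t,x_n)\,g_{n-1}'(x_{n-1})\,e_n-u_n(t,x_n)\,g_{n-1}(x_{n-1})\,e_{n-1}.
\]
Each $b_n$ is divergence free and supported in $8s_n\le t\le t_n$. Hence $b=b_n$ on $[s_n,s_{n-1}]$. With the constant $c$ of \eqref{heat2}, set
\[
H_n(t)=\mu_ne^{-c\mu_n^2t}+\sum_{j<m_n}c_{n,j}\nu_{n,j}e^{-c\nu_{n,j}^2t}.
\]

\section{Basic Properties}\label{S3}

It is essential that the next estimates do not depend on the number of modes $m_n$.

\begin{proposition}\label{basic}
For admissible parameters the following hold.
\begin{enumerate}
\item[\rm(i)] $\li{\partial_x^ig_n}\le2\Lambda_n^i$ for $i\ge0$, and $\lt{f_n(s_n)}\ge\mu_n/2$.
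\item[\rm(ii)] $\li{f_n(t)}\le CH_n(t)$, \ $H_n(t)\le Ct^{-1/2}$, \ and $\|H_n\|_{L^2(0,\infty)}\le C$.
\item[\rm(iii)] $\int_0^\infty\langle u_n,f_n\rangle\,dt=\kappa_n$, and
\begin{gather*}
\int_0^\infty\big(\li{u_n}H_n+\li{\Psi_n}\li{\partial_xf_n}\big)\,dt\le C\kappa_n,\\
\int_0^\infty\big(\li{u_n}+t^{-1/2}\li{\Psi_n}\big)\,dt\le C\kappa_n/\mu_n.
\end{gather*}
\item[\rm(iv)] $\li{b_n(t)}\le C\li{u_n(t)}$, and $b\in\mathcal S(C_0\beta)$ with an absolute constant $C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $n$. Telescoping gives
\[
g(x)=\sum_jc_j\sin(\nu_jx)\operatorname{Re}\prod_{l<j}\big(1+\mathrm ic_l\sin(\nu_lx)\big).
\]
All partial products, including the full one, have modulus at most $e^{1/2}$. The product over $l<j$ has mean one and degree less than $\nu_j/3$. So the $j$-th summand is bounded by $2c_j$, its spectrum lies in $\frac23\nu_j<|\xi|<\frac43\nu_j$, and its component at frequency $\nu_j$ is $c_j\sin(\nu_jx)$. Bernstein's inequality and Parseval's identity give (i). Using also \eqref{heat2}, we get
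\[
\langle f(t),\cos(\nu_jx)\rangle=\tfrac12c_j\nu_je^{-\nu_j^2t},\qquad
\li{\partial_x^if(t)}\le C\sum_lc_l\nu_l^{1+i}e^{-c\nu_l^2t}\quad(i=0,1).
\]
The first formula gives the identity in (iii). The second gives (ii), where the $L^2$ bound follows by expanding the square and using
\begin{equation}\label{schur}
\sum_{j,l}4^{-|j-l|}c_jc_l\le C.
\end{equation}

The windows $[\frac12\nu_j^{-2},\nu_j^{-2}]$ are disjoint. On the $j$-th one,
\[
\li u=\nu_j\li\Psi\le C\kappa c_j\nu_j,\qquad
\sum_lc_l\nu_l^{1+i}e^{-c\nu_l^2t}\le C\nu_j^{1+i}\sum_l4^{-|j-l|}c_l.
\]
Integrating and using \eqref{schur} and $\sum_j\nu_j^{-1}\le2/\mu$ proves (iii). Finally, (iv) follows from (i), from $\Lambda_{n-1}\le\mu_n$, and from $\kappa c_j\nu_j\le\beta(\nu_j^{-2})\le\beta(t)$ on the $j$-th window.
\end{proof}

We say that a function on $\mathbb T^2$ has \emph{type} $(n,A)$, where $A>0$, if it equals
\[
A\big(f_n(s_n,x_n)+z(x_n)+\zeta(x_1,x_2)\big),\qquad\li z\le\delta\mu_n,\quad\li\zeta\le\frac{\mu_n}{X_{n+1}},
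\]
with $z$ and $\zeta$ smooth, of mean zero, and $2\pi/\mu_n$-periodic in each variable.

\begin{lemma}[Iteration]\label{iteration}
Let $\delta$ be sufficiently small, let the parameters be admissible, and let $n\ge1$. Suppose that $\partial_t\rho+b\cdot\nabla\rho=\Delta\rho$ on $[s_n,s_{n-1}]$ and that $\rho(s_n)$ has type $(n,A)$. Then $\rho(s_{n-1})$ has type $(n-1,A')$ with $\kappa_nA/2\le A'\le2\kappa_nA$. Moreover,
\begin{equation}\label{stepbound}
\li{\rho(t)}\le CA\Big(H_n(t)+\kappa_n\Lambda_{n-1}+\frac{\mu_n}{X_{n+1}}\Big),\qquad s_n\le t\le s_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $A=1$, and write $x=x_n$, $y=x_{n-1}$ and $s=s_{n-1}$. The constants in this proof do not depend on $\delta$. The solution has mean zero, and it is $2\pi/\mu_n$-periodic in $x$ and $2\pi/\mu_{n-1}$-periodic in $y$.

The function $f(t,x)=f_n(t)+e^{(t-s_n)\Delta}z$ solves the heat equation, and $\li{f(t)}\le CH_n(t)$. The difference $w=\rho-f$ satisfies
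\[
\partial_tw+b\cdot\nabla w-\Delta w=-\Psi_n\,g_{n-1}'\,\partial_xf,\qquad w(s_n)=\zeta.
\]
On the support of $\Psi_n$ we have $\li{\partial_xe^{(t-s_n)\Delta}z}\le C\mu_nt^{-1/2}$. The maximum principle, Proposition~\ref{basic} and \eqref{adm} therefore give
\begin{equation}\label{wbound}
\li{w(t)}\le\frac{\mu_n}{X_{n+1}}+C\kappa_n\Lambda_{n-1}\le C\delta^2\frac{\mu_n}{Q_{n-1}}.
\end{equation}
This proves \eqref{stepbound}.

Let a bar denote the average in $x$, and put $F(t)=\langle u_n(t),f(t)\rangle$. Then
\[
\partial_t\bar\rho-\partial_y^2\bar\rho=F(t)\,g_{n-1}'+\partial_y\big(g_{n-1}\,\overline{u_nw}\big),\qquad\bar\rho(s_n)=\bar\zeta.
\]
Define $A'=\int F\,dt$. By Proposition~\ref{basic}(iii), $|A'-\kappa_n|\le C\delta\kappa_n$ and $\int|F|\,dt\le C\kappa_n$. Duhamel's formula gives
\begin{align*}
\bar\rho(s)-A'f_{n-1}(s)={}&e^{(s-s_n)\Delta}\bar\zeta+\int_{s_n}^{t_n}F(t)\big(e^{(s-t)\Delta}-e^{s\Delta}\big)g_{n-1}'\,dt\\
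&+\int_{s_n}^{t_n}e^{(s-t)\Delta}\partial_y\big(g_{n-1}\,\overline{u_nw}\big)\,dt.
\end{align*}
By \eqref{heat2} and \eqref{sep}, the first term is bounded by
\begin{equation}\label{damped}
C\mu_ne^{-cX_n/2}\le C\delta^2\mu_{n-1}/X_n.
\end{equation}
The second term is bounded by
\[
C\kappa_nt_n\Lambda_{n-1}^3=C\kappa_n\mu_{n-1}Q_{n-1}^3X_n^{-2}\le C\delta^2\kappa_n\mu_{n-1}.
\]
By \eqref{heat1} and \eqref{wbound}, the third is bounded by
\[
C\Lambda_{n-1}\cdot\frac{\kappa_n}{\mu_n}\cdot\delta^2\frac{\mu_n}{Q_{n-1}}=C\delta^2\kappa_n\mu_{n-1}.
\]
Thus $\tilde z=\bar\rho(s)/A'-f_{n-1}(s)$ depends only on $y$, and $\li{\tilde z}\le C\delta^2\mu_{n-1}$.

After time $t_n$, the function $\rho-\bar\rho$ solves the heat equation. Its frequencies are at least $\mu_n$, and $\li{\rho(t_n)}\le C\mu_n$. So $\tilde\zeta=(\rho-\bar\rho)(s)/A'$ obeys the bound \eqref{damped}. For small $\delta$, the pair $\tilde z,\tilde\zeta$ has the required properties.
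\end{proof}

\section{Compactness and nontriviality}\label{S4}

\begin{proposition}\label{cascade}
For admissible parameters, \eqref{adv} has a solution with $\lt{\rho(t)}\to\infty$ as $t\to0^+$ and
\begin{equation}\label{cascadebound}
\li{\rho(t)}\le Ca_n\Big(H_n(t)+\kappa_n\Lambda_{n-1}+\frac{\mu_n}{X_{n+1}}\Big),\qquad s_n\le t\le s_{n-1},\quad n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho^N$ evolve from a positive multiple of $f_N(s_N,x_N)$ at time $s_N$. By Lemma~\ref{iteration}, $\rho^N(s_n)$ has type $(n,A_n^N)$ for all $n\le N$. Choose the multiple so that $A^N_0=1$. Then
\[
A_n^N\le a_n\le2^{-n},\qquad A_n^N\mu_n\ge\prod_{i=1}^n\frac{X_i}{2\kappa_i}\ge2^n.
\]
We may assume $\delta\le1/8$. The definition of type and Proposition~\ref{basic}(i) then give
\[
\lt{\rho^N(s_n)}\ge2^{n-2},\qquad\|\rho^N(s_n)\|_{\dot H^{-1}}\le C2^{-n}.
\]
By \eqref{stepbound}, a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\mathbb T^2)$. The limit $\rho$ inherits these two bounds and satisfies \eqref{cascadebound}. Its energy is nonincreasing for $t>0$, so it tends to infinity as $t\to0^+$.

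The last two terms in the bracket in \eqref{cascadebound} are at most $\mu_n$. Hence Proposition~\ref{basic}(iii) and (iv) give
\[
\int_{s_n}^{s_{n-1}}\li b\li\rho\,dt\le Ca_n\kappa_n=2Ca_{n-1},
\]
which is summable. Lemma~\ref{datum} now applies.
\end{proof}

\section{Threshold regimes}\label{S5}

We now choose the parameters. The hypotheses of Theorems~\ref{T1} and \ref{T4} are unchanged when $\beta$ is multiplied by a constant, so the factor $C_0$ in Proposition~\ref{basic}(iv) is harmless.

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(ii)}]
Take $m_n=1$. Then \eqref{adm} reads
\[
4\le\kappa_n\le\min\{\bs(\mu_n),\delta^2X_n/16\}.
\]

\smallskip
\noindent\textbf{Case 1: $\beta\in L^q$ for some $1<q<\infty$, and \eqref{density} fails.}
Let $K_j=2^jB(4^{-j})$. The integral of $(t+B^2)^{-1}$ over $[4^{-j-1},4^{-j}]$ is at least $\frac34(1+K_j^2)^{-1}$. Therefore
\[
\sum_{j\le J}(1+K_j^2)^{-1}=o(J).
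\]
If nondecreasing integers $0\le L_j\le j$ tend to infinity slowly enough, it follows that the set
\[
\mathcal Z=\{j:K_j<2^{L_j}\}
\]
has density zero.

We define $\mu_n=2^{j_n}$ recursively, starting from a large $j_0$. Given $j=j_{n-1}$, let $l$ be the least integer with $l\ge j+L_j$ and $l\notin\mathcal Z$. Since $\beta$ is nonincreasing,
\[
2^{L_j-l}\le B(4^{-l})\le3\sum_{i>l}2^{-i}\bs(2^i).
\]
So there is $i>l$ with
\begin{equation}\label{select}
2^{-i}\bs(2^i)\ge\frac{2^{L_j-l}}{6(i-l)^2}.
\end{equation}
Set $j_n=i$ and $\kappa_n=\min\{\bs(\mu_n),\delta^2X_n/16\}$. Both $X_n$ and $\bs(\mu_n)$ are at least $2^{L_j}/7$. The parameters are thus admissible if $j_0$ is large.

The choice of $l$ gives $l-j-L_j\le\#(\mathcal Z\cap[j,i))$. Hence \eqref{select} implies
\[
\log_2\frac{2X_n}{\kappa_n}\le C+2\log_2(j_n-j_{n-1})+\#\big(\mathcal Z\cap[j_{n-1},j_n)\big).
\]
We sum this inequality. As $j_n-j_{n-1}\to\infty$ and $\mathcal Z$ has density zero, we obtain $\log_2(a_n\mu_n)=o(j_n)$.

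Density zero and $L_j\le j$ also give $l\le Cj$. From $\beta(t)\le Ct^{-1/q}$ we get $2^{-i}\bs(2^i)\le C4^{-i/q'}$, so \eqref{select} forces $i\le Cl$. Thus $j_n\le Cj_{n-1}$. On $[s_n,s_{n-1}]$, the bound \eqref{cascadebound} now yields
\[
\li{\rho(t)}\le Ca_n\mu_n\le C_\theta t^{-\theta}\qquad\text{for every }\theta>0.
\]

\smallskip
\noindent\textbf{Case 2: $\beta\notin L^q$ for every $q>1$.}
For each $0<\theta<1$ we have $\bs(2^i)\ge2^{(1-\theta)i}$ for infinitely many $i$, since otherwise $\beta(t)\le Ct^{-1+\theta/2}$. Starting from $\mu_0=2$, we can therefore choose $\mu_n$ with
\[
\bs(\mu_n)\ge\kappa_n:=\mu_n^{n/(n+1)},\qquad\mu_n^{1/(n+1)}\ge16\delta^{-2}\mu_{n-1}.
\]
These parameters are admissible, $X_{n+1}\ge\mu_n$, and $M_n:=a_n\mu_n\le2\mu_n^{1/(n+1)}$. By \eqref{cascadebound},
\[
\li{\rho(t)}\le C\big(M_ne^{-c\mu_n^2t}+M_{n-1}\big)\qquad\text{on }[s_n,s_{n-1}].
\]
Hence $\int_0^{s_0}\li\rho^p\,dt\le C_p\sum_{n\ge0}M_n^p\mu_n^{-2}<\infty$ for every finite $p$.
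\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(ii)} for $p$ near $2$]
Let $\beta=Kt^{-1/2}$ with $0<K\le1$, so that $\bs\equiv K$. The constant choice
\[
m_n=m=\lceil16/K^2\rceil,\quad c_{n,j}=m^{-1/2},\quad\kappa_n=4,\quad X_n=X=4\delta^{-2}16^m
\]
is admissible. On $[s_n,s_{n-1}]$, the time $t$ is comparable to $X^{-2n}$, with constants depending on $K$. So \eqref{cascadebound} gives
\[
\li{\rho(t)}\le C_K2^{-n}t^{-1/2}\le C_Kt^{-1/2+\sigma},\qquad\sigma=\frac1{2\log_2X}\ge c_1K^2,
\]
where $c_1>0$ is absolute. For $0<p-2\le c_1$, take $K^2=(p-2)/c_1$. Then $\sigma>\frac12-\frac1p$, so $\rho\in L^p_tL^\infty_x$, and $b\in\mathcal S(C_0Kt^{-1/2})$. The range $p>2+c_1$ is treated in Section~\ref{S6}.
\end{proof}

\begin{proof}[Proof of non-uniqueness in Theorem~\ref{T4}{\rm(i)}]
We have $\beta(t)\le\nu\bs(\nu)$ for $t\ge\nu^{-2}$. Hence $\beta\notin L^2$ implies $\sum_j\bs(4^j\mu)^2=\infty$ for every $\mu$.

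Take $\mu_0=2$, $m_0=1$ and $\kappa_n=4$. At step $n$, first choose $X_n\ge4\delta^{-2}Q_{n-1}^2$, no smaller than the previous ratios. Then choose $m_n\ge m_{n-1}$ with $\sum_{j<m_n}\bs(\nu_{n,j})^2\ge16$, and take $c_{n,j}$ proportional to $\bs(\nu_{n,j})$. These parameters are admissible. By \eqref{cascadebound} and Proposition~\ref{basic}(ii),
\[
\|\rho\|_{L^2(s_n,s_{n-1};L^\infty)}\le C2^{-n}(1+X_n/X_{n+1})\le C2^{-n}.\qedhere
\]
\end{proof}

\section{Inverse-mixing construction}\label{S6}

Let $\vartheta_k=\sqrt2\cos(2^kx_k)$. Let $\mathcal X_k$ be the space of mean-zero functions on $\mathbb T^2$ that are even in each variable, $2\pi2^{-k}$-periodic in $x_k$, and $2\pi2^{-k-1}$-periodic in $x_{k+1}$. Then $\mathcal X_k\subset\mathcal X_{k-1}$. The lowest eigenvalue of $-\Delta$ on $\mathcal X_k$ is $4^k$. It is simple, with eigenfunction $\vartheta_k$, and all other eigenvalues are at least $4^{k+1}$.

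\begin{proposition}[Mode-to-mode mixing]\label{mixer}
For $k\ge1$ there is a Lipschitz function $\Theta_k$ on $[0,1]\times\mathbb T^2$ with
\[
\Theta_k(0)=\vartheta_k,\quad\Theta_k(1)=\vartheta_{k-1},\quad\lt{\Theta_k(s)}=1,\quad\lt{\nabla\Theta_k(s)}^2\le C_14^k,
\]
where $C_1\ge1$ is absolute. For every $\eta>0$ there is a smooth divergence-free field $U_k^\eta(x)$ with
\[
\li{U_k^\eta}\le2\pi\,2^{-k},\qquad\lt{\partial_s\Theta_k+U_k^\eta\cdot\nabla\Theta_k}\le\eta.
\]
Advection--diffusion along any time-dependent multiple of $U_k^\eta$ preserves $\mathcal X_{k-1}$.
\end{proposition}

\begin{proof}
Let $\Gamma:\mathbb R/4\mathbb Z\to\partial[-1,1]^2$ be a counterclockwise parametrization with speed $2$. Write the points of $[0,\pi]^2$ as $o+r\Gamma(\theta)$, where $o=(\frac\pi2,\frac\pi2)$ and $0\le r\le\frac\pi2$. The flow
\[
\Phi_s(o+r\Gamma(\theta))=o+r\Gamma(\theta+s)
\]
is Lipschitz jointly in time and space. It preserves the area element $2r\,dr\,d\theta$, and $\Phi_1$ is the rotation by a right angle. Its velocity is $V=(\partial_2\psi,-\partial_1\psi)$ with $\psi=\pi^2/4-r^2$, and $|V|\le\pi$.

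On the square, put $\Theta(s,x)=\sqrt2\cos((\Phi_{-s}x)_1)$. Extend $\Theta$ evenly and $\psi$ oddly in each variable, and then periodically. Both extensions are Lipschitz, the second because $\psi$ vanishes on the boundary of the square. Thus $V$ is divergence free on $\mathbb T^2$, and
\[
\partial_s\Theta+V\cdot\nabla\Theta=0\ \text{ a.e.},\qquad\Theta(0)=\sqrt2\cos x_1,\qquad\Theta(1)=\sqrt2\cos x_2.
\]
Let $V^\eta$ be a radial mollification of $V$ with $\lt{V^\eta-V}\|\nabla\Theta\|_{L^\infty_{s,x}}\le\eta$. It has the same reflection symmetries as $V$. With $y=(2^kx_k,2^{k-1}x_{k-1})$, the functions
\[
\Theta_k(s,x)=\Theta(s,y),\qquad U_k^\eta(x)=2^{-k}V^\eta_1(y)\,e_k+2^{1-k}V_2^\eta(y)\,e_{k-1}
\]
have all the stated properties.
\end{proof}

Suppose we are given times $\tau_k\downarrow0$ and smooth nondecreasing maps $\sigma_k$ from $[\tau_k,\tau_{k-1}]$ onto $[0,1]$ that are constant near the endpoints. On $[\tau_k,\tau_{k-1}]$ we set
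\begin{equation}\label{mixdrift}
b(t)=\sigma_k'(t)\,U_k^{\eta_k},\qquad\tilde\Theta(t)=\Theta_k(\sigma_k(t)),
\end{equation}
and we take $b=0$ after the largest $\tau_k$. Let $\rho^n$ evolve from $\vartheta_n$ at time $\tau_n$. Then $\rho^n(\tau_k)\in\mathcal X_k$ for $k\le n$.

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(ii)}]
For $k\ge k_0$, define $\tau_k$ by $B(\tau_k)=7\cdot2^{-k}$, and let $\eta_k=2^{-k}$. Since
\[
\int_{\tau_k}^{\tau_{k-1}}\beta\,dt=7\cdot2^{-k}>2\pi\,2^{-k},
\]
we can choose $\sigma_k$ with $2\pi2^{-k}\sigma_k'\le\beta$. Then $b\in\mathcal S(\beta)$.

The difference $z=\rho^n-\tilde\Theta$ has $\lt z\le2$. On $[\tau_k,\tau_{k-1}]$ it satisfies
\[
\frac d{dt}\lt z^2\le-2\langle\nabla z+\nabla\tilde\Theta,\nabla z\rangle+4\eta_k\sigma_k'\le\tfrac12C_14^k+4\eta_k\sigma_k'.
\]
On the same interval $4^k\le196B^{-2}$. Hence, for $k_0\le k\le n$,
\begin{equation}\label{close}
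\lt{\rho^n(\tau_k)-\vartheta_k}^2\le98\,C_1\int_0^{\tau_{k_0}}\frac{dt}{B^2}+4\cdot2^{-k_0}=:\varepsilon^2.
\end{equation}
As \eqref{osgood} fails, we can fix $k_0$ so large that $\varepsilon\le1/100$.

Since $|\rho^n|\le\sqrt2$, a subsequence converges smoothly for $t>0$ to a bounded function $\rho$. It is nonzero by \eqref{close}. We have $\rho(\tau_k)\in\mathcal X_k$, so $\rho(\tau_k)\rightharpoonup0$, and Lemma~\ref{datum} applies. The energy equality for positive times shows that $\rho\in L^2_tH^1_x$ and that $\lt{\rho(t)}$ has a finite positive limit as $t\to0^+$. We divide $\rho$ by this limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(iii)}]
We use a time reflection, as in \cite{DEIJ}. Keep the preceding drift, put $T=\tau_{k_0}$, and set $b(-t)=-b(t)$. Let $w$ evolve on $[-T,0)$ from $w(-T)=\vartheta_{k_0}$. Comparing $w$ with $\tilde\Theta(-t)$ as in \eqref{close} gives $\lt{w(-\tau_n)-\vartheta_n}\le\varepsilon$.

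Along a subsequence we have weak-$*$ limits
\[
w(-\tau_n)\rightharpoonup w_0,\qquad w(-\tau_n)^2\rightharpoonup w_0^2+m,\qquad m\ge0.
\]
Since $\vartheta_n\rightharpoonup0$ and $\vartheta_n^2\rightharpoonup1$, we get $\lt{w_0}\le\varepsilon$ and $\lo{m-1}\le3\varepsilon$. So the complement of $Y=\{m\ge1/2\}$ has measure at most $6\varepsilon$.

For $|a|\le1/2$, let $w_a^n$ equal $w$ on $[-T,-\tau_n]$, and let it evolve on $[\tau_n,T]$ from $w_0+a\mathbf 1_Y\vartheta_n$. These functions are uniformly bounded in $L^\infty_{t,x}\cap L^2_tH^1_x$. By linearity, they converge smoothly for $t\ne0$, along a subsequence independent of $a$, to functions $W+a\tilde\rho$. By \eqref{close} and $L^2$ contraction,
\[
\lt{\tilde\rho(T)-\vartheta_{k_0}}\le\varepsilon+\sqrt{12\varepsilon}<1.
\]
Thus the limits are distinct. They solve the equation across $t=0$, because both traces $w_a^n(\pm\tau_n)$ converge weakly to $w_0$.

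Let $0\le\varphi\in C_c^\infty((-T,T)\times\tor)$. The local energy equality for $|t|>\tau_n$ gives
\begin{multline*}
\iint_{|t|>\tau_n}\Big((w_a^n)^2(\partial_t\varphi+b\cdot\nabla\varphi+\Delta\varphi)-2|\nabla w_a^n|^2\varphi\Big)\,dx\,dt\\
=\int w(-\tau_n)^2\varphi(-\tau_n)\,dx-\int(w_0+a\mathbf 1_Y\vartheta_n)^2\varphi(\tau_n)\,dx.
\end{multline*}
The right-hand side tends to $\int(m-a^2\mathbf 1_Y)\varphi(0)\,dx\ge0$. Dominated convergence and Fatou's lemma on the left give \eqref{LEI}.
\end{proof}

For weak-$L^2$ drifts the error in \eqref{close} is not summable. We replace that estimate by an invariant cone.

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(ii)} for $p>2+c_1$]
Take
\[
\epsilon=\frac1{4p},\qquad\tau_k=\epsilon4^{-k}\quad(k\ge0),\qquad\eta_k=\frac\epsilon{16},\qquad\alpha=\frac1{8C_1}.
\]
Let $\sigma_k(t)=\sigma(t/\tau_k)$, where $\sigma'$ is supported in $(1,1+\alpha)$ and bounded by $2/\alpha$. Each short rotation is thus followed by a pause, and
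\[
\li{b(t)}\le C(\epsilon t)^{-1/2}\le C\sqrt{p-2}\;t^{-1/2}.
\]

For $\rho=\rho^n$, define
\[
a=\langle\rho,\tilde\Theta\rangle,\qquad Z=\lt\rho^2-a^2,\qquad\mathcal Q=a^2-Z.
\]
We claim that the inequality $\mathcal Q\ge\frac12\lt\rho^2$, which is equivalent to $Z\le a^2/3$, passes from time $\tau_k$ to time $\tau_{k-1}$, and that then
\begin{equation}\label{cone}
\mathcal Q(\tau_{k-1})\ge e^{-4\epsilon}\mathcal Q(\tau_k).
\end{equation}

During the rotation,
\begin{align*}
\mathcal Q'&\ge2\lt{\nabla\rho}^2-4a\langle\nabla\rho,\nabla\tilde\Theta\rangle-4\eta_k\sigma_k'\lt\rho^2\\
&\ge-\big(2C_14^k+4\eta_k\sigma_k'\big)\lt{\rho(\tau_k)}^2.
\end{align*}
At time $\tau'=(1+\alpha)\tau_k$ we therefore have
\[
\mathcal Q(\tau')\ge\mathcal Q(\tau_k)-\tfrac\epsilon2\lt{\rho(\tau_k)}^2\ge(1-\epsilon)\mathcal Q(\tau_k)\ge\tfrac{1-\epsilon}2\lt{\rho(\tau')}^2.
\]
So $Z/a^2\le\frac{1+\epsilon}{3-\epsilon}\le\frac13e^{2\epsilon}$ at that time.

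The pause has length $4^{1-k}\theta$ with $\epsilon/2\le\theta\le\epsilon$. During the pause, $\tilde\Theta=\vartheta_{k-1}$ and $\rho$ solves the heat equation in $\mathcal X_{k-1}$. Hence $a^2$ is multiplied by $e^{-2\theta}$, and $Z$ by at most $e^{-8\theta}$. This restores $Z\le a^2/3$ and gives $\mathcal Q(\tau_{k-1})\ge e^{-2\theta}\mathcal Q(\tau')$. The claim follows.

Since $Z(\tau_n)=0$, the claim applies for all $k\le n$. Multiply $\rho^n$ by a constant so that $\mathcal Q(\tau_0)=1$. Then \eqref{cone} gives
\[
\lt{\rho^n(\tau_0)}\ge1,\qquad\lt{\rho^n(\tau_k)}^2\le2e^{4\epsilon k}.
\]
After parabolic rescaling by $2^k$, every step is the same smooth problem on one fixed torus. Hence $\li{\rho^n(\tau_{k-1})}\le C_\epsilon\lt{\rho^n(\tau_k)}$, uniformly in $k$ and $n$. A subsequence converges to a nonzero $\rho$ with
\[
\li{\rho(t)}\le C_\epsilon t^{-2\epsilon}=C_\epsilon t^{-1/(2p)},\qquad\|\rho(\tau_k)\|_{\dot H^{-1}}\le2^{1-k}e^{2\epsilon k}\to0.
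\]
Thus $\rho\in L^p_tL^\infty_x$ and $b\rho\in L^1_tL^\infty_x$, and Lemma~\ref{datum} applies.
\end{proof}

\section{A concentrated cascade}\label{S7}

In this section $\int_0^1\beta(t)t^{-1/2}dt=\infty$. By monotonicity, $\sum_j\bs(4^j\mu)=\infty$ for every $\mu$. We now put a Riesz product in the scalar and measure it in $L^1$. Its coefficients then need not be square summable. Let $x,y$ be the two coordinates of $\mathbb T^2$, in either order.

\begin{lemma}\label{L1step}
Let $\phi\ne0$ be a real trigonometric polynomial, and let $0<\tau<1$ and $\eta>0$. There are a real trigonometric polynomial $\tilde\phi\ne0$ and a smooth shear $b=-u(t,x)e_y$, compactly supported in $0<t<\tau$ and with $\li{b(t)}\le C\beta(t)$, such that the evolution $\rho$ of the datum $\rho(0)=\partial_x\tilde\phi$ satisfies
\[
\lo{\tilde\phi}\le\tfrac12\lo\phi,\quad\lo{\rho(\tau)-e^{\tau\Delta}\partial_y\phi}\le\eta,\quad\int_0^\tau\li b\lo\rho\,dt\le C\lo\phi.
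\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\mu$ be a large integer and $\nu_j=4^j\mu$. Choose $m$ and $0\le k_j\le\bs(\nu_j)$ with $\sum_{j<m}k_j=8$. Set
\begin{gather*}
g(x)=\prod_{j<m}\big(1+\sin(\nu_jx)\big),\qquad\tilde\phi=\tfrac18\phi\,(g-1),\\
u(t,x)=\sum_{j<m}k_j\nu_j\,\chi(\nu_j^2t)\cos(\nu_jx).
\end{gather*}
Then $\li u\le C\beta$, \ $\int t^{-1/2}\li u\,dt\le C$, and $\int\li u\,dt\le C/\mu$. The function $g$ is nonnegative and $2\pi/\mu$-periodic, with mean one. So $\lo{\phi g}\to\lo\phi$ as $\mu\to\infty$, and the first bound holds for large $\mu$.

Let $f=e^{t\Delta}\partial_x\tilde\phi$, and let $N$ be the degree of $\phi$. We have $\lo{f(t)}\le Ct^{-1/2}\lo\phi$, and $\lo{\partial_yf}\le N\lo f$ by Bernstein's inequality. The difference $\rho-f$ solves the equation with zero datum and source $u\,\partial_yf$. Hence $\lo{\rho-f}\le CN\lo\phi$, and
\begin{equation}\label{second}
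\int_0^\tau\li u\lo{\rho-f}\,dt\to0\qquad\text{as }\mu\to\infty.
\end{equation}
This proves the third bound.

For the second bound we write
\[
\rho(\tau)=f(\tau)+\partial_y\int_0^{\mu^{-2}}e^{(\tau-t)\Delta}(u\rho)\,dt.
\]
The frequencies of $\tilde\phi$ are at least $\mu-N$, so $f(\tau)\to0$. Fix $\xi\in\mathbb Z^2$, and let $\mu>N+|\xi|$. Since $\hat g(\pm\nu_j)=\pm1/(2\mathrm i)$, for $t\le\nu_j^{-2}$ we have
\[
\hat f(t,\xi\pm\nu_je_x)=\frac{\nu_j\pm\xi_x}{16}\,e^{-|\xi\pm\nu_je_x|^2t}\hat\phi(\xi)=\frac{\nu_j}{16}\,e^{-\nu_j^2t}\hat\phi(\xi)\big(1+O(|\xi|/\mu)\big).
\]
The normalizations of $\chi$ and $k_j$ then give $\int\widehat{uf}(t,\xi)\,dt\to\hat\phi(\xi)$. By \eqref{second}, the same holds with $\rho$ in place of $f$. As $\int\lo{u\rho}\,dt$ is bounded, each Fourier coefficient of $\rho(\tau)-f(\tau)$ converges to that of $e^{\tau\Delta}\partial_y\phi$. These coefficients are dominated by $C\lo\phi|\xi|e^{-\tau|\xi|^2/2}$. The convergence is therefore uniform.
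\end{proof}

\begin{proof}[Proof of non-uniqueness in Theorem~\ref{T4}{\rm(ii)}]
Start from $\phi_0=\sin x_0$ and $\tau_0=1/2$. At step $n\ge1$, apply Lemma~\ref{L1step} to $\phi_{n-1}$ and $\tau_{n-1}$, with $\eta=2^{-n}/10$ and $(x,y)=(x_n,x_{n-1})$. This gives $\phi_n$ and a shear $b_n$. Choose $0<\tau_n\le\tau_{n-1}/2$ so that $b_n$ is supported in $(\tau_n,\tau_{n-1})$. Then $b=\sum_nb_n\in\mathcal S(C\beta)$, and the constant is again harmless.

Let $\rho_n$ be the evolution of $\partial_n\phi_n$ under the drift $\sum_{i\le n}b_i$. It equals $e^{t\Delta}\partial_n\phi_n$ for $t\le\tau_n$. By $L^1$ contraction,
\[
\lo{\rho_n(t)-\rho_{n-1}(t)}\le2^{-n}/10\qquad\text{for }t\ge\tau_{n-1}.
\]
So $\rho_n$ converges to a function $\rho$ that solves the equation for $t>0$, with $\lo{\rho(t)-\rho_n(t)}\le2^{-n}/10$ for $t\ge\tau_n$. It is nonzero because $\lo{\rho_0(\tau_0)}>1/10$. Moreover,
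\[
\int_{\tau_n}^{\tau_{n-1}}\li b\lo\rho\,dt\le C2^{-n}+C\int_{\tau_n}^{\tau_{n-1}}\beta\,dt,
\]
which is summable. Since $\lo{\phi_n}\le2^{-n}$, we also have $\rho(\tau_n)\to0$ in distributions. Lemma~\ref{datum} completes the proof.
\end{proof}

\section{Uniqueness}\label{S8}

Let $b\in\mathcal R(\beta)$, and let $\rho\in L^1_tL^2_x$ be a nonzero solution. Define
\[
r(t)=\lt{\rho(t)},\qquad R(s)=\int_0^s\beta\,r^*\,dt,\qquad\Omega(s)=\int_s^1\frac{dt}{(\sqrt t+9B(t))^2}.
\]
We assume $R(1)<\infty$. By H\"older's inequality, this holds in the settings of Theorems~\ref{T1}(i), \ref{T2}(i), \ref{T3}(i) and \ref{T4}(i). Note that $R(s)>0$ for $s>0$. The main result of this section is the following lower bound.

\begin{proposition}\label{lower}
There is $c_\rho>0$ such that
\[
R(s)\ge c_\rho\big(\sqrt s+B(s)\big)e^{\Omega(s)/2}\qquad\text{for all }0<s\le1.
\]
\end{proposition}

\subsection{A regularized energy}

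By Ryff's theorem \cite[Chapter 2, Theorem 7.5]{BS}, every nonnegative measurable $f$ on $(0,1)$ equals $f^*\circ\omega$ almost everywhere, for some measure-preserving map $\omega:(0,1)\to(0,1)$. Fix such a map with $\li{b(t)}\le\beta(\omega(t))$. The Hardy--Littlewood inequality $\int fg\le\int f^*g^*$ gives
\begin{equation}\label{HL}
\int_{\{\omega<s\}}\li b\,r\,dt\le R(s).
\end{equation}

The Fourier coefficients of $\rho$ are absolutely continuous in time and vanish at $t=0$. For $h>0$, let $v=(1-h^2\Delta)^{-1}\rho$ and
\begin{align*}
N_h(t)&=\sum_\xi\frac{|\hat\rho(t,\xi)|^2}{1+h^2|\xi|^2}=\lt v^2+h^2\lt{\nabla v}^2,\\
D_h(t)&=\sum_\xi\frac{|\xi|^2|\hat\rho(t,\xi)|^2}{1+h^2|\xi|^2}=\lt{\nabla v}^2+h^2\lt{\Delta v}^2.
\end{align*}
For every $t$ we have
\begin{equation}\label{identity}
\frac12N_h(t)+\int_0^tD_h\,d\tau=\int_0^t\langle b\rho,\nabla v\rangle\,d\tau.
\end{equation}
Indeed, this holds when $N_h$, $D_h$ and $v$ are restricted to a ball of frequencies. By \eqref{HL} and $h\lt{\nabla v}\le N_h^{1/2}$, the truncated $N_h$ is then at most $4R(1)^2/h^2$. Dominated convergence removes the truncation.

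Let $E(h)$ be the supremum over $t<1$ of the left-hand side of \eqref{identity}. It is positive and finite. The Fourier formulas show that $E(h)$ is nonincreasing and that $h^2E(h)$ is nondecreasing. In particular, $E$ is continuous. Since $h^2\lt{\nabla v}\le2hR(1)$, the identity \eqref{identity} also shows that
\begin{equation}\label{small}
h^2E(h)\to0\qquad\text{as }h\to0.
\end{equation}

\begin{lemma}\label{flux}
For $h>0$ and $0<s\le1$,
\begin{gather}
E(h)\le\frac{2R(s)^2}{h^2}+h\int_{\{\omega>s\}}\beta(\omega)\,D_h\,dt,\label{key}\\
\int_0^s(r^*)^2\,dt\le3sE(\sqrt s).\label{recover}
\end{gather}
\end{lemma}

\begin{proof}
For almost every $t$ we have $v\in H^2$ and $\langle bv,\nabla v\rangle=0$. As $\rho=v-h^2\Delta v$, it follows that
\begin{equation}\label{cancel}
|\langle b\rho,\nabla v\rangle|\le h^2\li b\lt{\Delta v}\lt{\nabla v}\le\frac h2\li b\,D_h.
\end{equation}
We use this in \eqref{identity} on the set $\{\omega>s\}$. By \eqref{HL}, the remaining times contribute at most
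\[
\frac{R(s)\sqrt{2E(h)}}h\le\frac{E(h)}2+\frac{R(s)^2}{h^2}.
\]
This proves \eqref{key}. For \eqref{recover}, take $h=\sqrt s$ and integrate $r^2=N_h+h^2D_h$ over an arbitrary set of measure $s$.
\end{proof}

\subsection{Iteration over scales}

The next lemma replaces the energy inequality.

\begin{lemma}\label{master}
The function $Z(s)=\int_0^sR^{-2}dt$ is finite on $(0,1]$, and
\[
r^*(s)^2Z(s)\le81\qquad\text{for }0<s<1.
\]
\end{lemma}

\begin{proof}
Put $y(h)=\frac12h\sqrt{E(h)}$. This function is nondecreasing, and $y(0^+)=0$ by \eqref{small}.

\smallskip
\noindent\textbf{One range of scales.}
Let $h'<h$ satisfy $E(h')\le4E(h)$, and let $I$ be the interval $\{s\in(0,1):y(h')\le R(s)<y(h)\}$. We claim that
\begin{equation}\label{range}
\int_I\frac{r^*}{R^2}\,dt\le\frac{16}{\sqrt{E(h)}}.
\end{equation}
For $s\in I$, the scale $\tilde h=2R(s)/\sqrt{E(h)}$ lies in $[h',h]$. Hence $E(\tilde h)\ge E(h)$ and $D_{\tilde h}\le D_{h'}$. Applying \eqref{key} at the scale $\tilde h$, and then using $R'=\beta r^*$, we obtain
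\[
\int_{\{\omega>s\}}\beta(\omega)D_{h'}\,dt\ge\frac{E(h)^{3/2}}{4R(s)}\ge\frac{E(h)^{3/2}}4\int_{I\cap(s,1)}\frac{\beta r^*}{R^2}\,dt.
\]
The inequality between the outer terms extends to all $s\in[0,1]$. It follows by monotonicity to the left of $I$, and it is trivial to the right of $I$.

Up to an endpoint, each superlevel set $\{1/\beta>\lambda\}$ is an interval of the form $(s,1)$. Integrating the inequality over $\lambda>0$ therefore gives
\[
\frac{E(h)^{3/2}}4\int_I\frac{r^*}{R^2}\,dt\le\int_0^1D_{h'}\,dt\le4E(h).
\]
This is \eqref{range}.

\smallskip
\noindent\textbf{Summation.}
Starting from $h_0=h$, choose $h_{n+1}<h_n$ with $E(h_{n+1})=4E(h_n)$ for as long as this is possible. If the process does not stop, then $h_n\to0$. If it stops at $h_n$, then $E<4E(h_n)$ on $(0,h_n)$, and we apply \eqref{range} to $h_n$ with $h'\to0$. In both cases, summing \eqref{range} gives
\[
\int_{\{R<y(h)\}}\frac{r^*}{R^2}\,dt\le\frac{32}{\sqrt{E(h)}}.
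\]

Now suppose that $r^*(s)>0$, and take $h=\sqrt s$. By \eqref{recover}, $E(h)\ge r^*(s)^2/3$. Splitting $(0,s)$ according to whether $R<y(h)$, we find
\[
Z(s)\le\frac{32}{r^*(s)\sqrt{E(h)}}+\frac s{y(h)^2}\le\frac{32\sqrt3+12}{r^*(s)^2}\le\frac{81}{r^*(s)^2}.
\]
As $r^*>0$ near zero and $R$ is nondecreasing, $Z$ is finite on all of $(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
The function $\ell=R\sqrt Z$ is locally absolutely continuous on $(0,1]$, and $\ell(0^+)=0$. By Lemma~\ref{master},
\[
\ell'=\beta r^*\sqrt Z+\frac1{2\ell}\le9\beta+\frac1{2\ell}.
\]
So $\ell-\sqrt t-9B$ has nonpositive derivative wherever it is positive. It follows that $\ell\le\sqrt t+9B$. Since $Z'/Z=\ell^{-2}$, we obtain
\[
Z(s)\le Z(1)e^{-\Omega(s)}.
\]
Together with $Z(s)\ge s/R(s)^2$, this gives $R(s)\ge c_\rho\sqrt s\,e^{\Omega(s)/2}$.

The quotient $R/B$ is a running average of $r^*$, so it is nonincreasing. If $\Omega(s)\ge1$, choose $s'>s$ with $\Omega(s')=\Omega(s)-1$. Then
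\[
Z(1)e^{1-\Omega(s)}\ge Z(s')\ge\frac{B(s)^2}{R(s)^2}\int_s^{s'}\frac{dt}{B^2}\ge\frac{B(s)^2}{R(s)^2}.
\]
If $\Omega(s)<1$, we use $R(s)/B(s)\ge R(1)/B(1)$. In both cases $R(s)\ge c_\rho B(s)e^{\Omega(s)/2}$.
\end{proof}

\subsection{Proofs of the uniqueness statements}

In each proof we assume that $\rho\ne0$ and reach a contradiction.

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(i)}]
For $p>q'$, H\"older's inequality and interpolation between $L^1$ and $L^q$ give
\[
R(s)\le\|r\|_{L^p}\|\beta\|_{L^{p'}(0,s)}\le C_pB(s)^{1-q'/p}.
\]
Since $B(s)\ge sB(1)$, Proposition~\ref{lower} yields $e^{\Omega(s)/2}\le C_ps^{-q'/p}$. As $p$ is arbitrary, $\Omega(s)=o(\log(1/s))$. This contradicts \eqref{density}, because $(\sqrt t+9B)^2\le82(t+B^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(i)}]
Here $R\le\li rB$, so $\Omega$ is bounded by Proposition~\ref{lower}. Thus $(t+B^2)^{-1}$ is integrable, and
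\[
\frac s{s+B(s)^2}\le\int_0^s\frac{dt}{t+B(t)^2}\to0\qquad\text{as }s\to0.
\]
Hence $s\le B(s)^2$ for small $s$. So $B^{-2}$ is integrable, contrary to \eqref{osgood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(i)}]
Take $c_*=1/200$, $K=c_*\sqrt{p-2}$, $\beta=Kt^{-1/2}$ and $\sigma=\frac12-\frac1p$. Then
\[
R(s)\le Cs^\sigma,\qquad\Omega(s)=(1+18K)^{-2}\log(1/s).
\]
Proposition~\ref{lower} forces $p\le2(1+18K)^2$, which is false for $p\ge3$.

Let $2<p<3$, and put
\[
M=\sup_{0<s\le1}s^{-2\sigma}\int_0^s(r^*)^2dt.
\]
Then $0<M\le\|r\|_{L^p}^2$. For $h=\sqrt s$, the last term of \eqref{key} is at most $KE(h)\le E(h)/2$. So $E(\sqrt s)\le4R(s)^2/s$. By \eqref{recover} and the Cauchy--Schwarz inequality,
\[
\int_0^s(r^*)^2dt\le12R(s)^2\le12K^2\int_0^st^{\sigma-1}dt\int_0^st^{-\sigma}(r^*)^2dt.
\]
An integration by parts bounds the last integral by $2Ms^\sigma$. Hence
\[
M\le24K^2\sigma^{-1}M\le144c_*^2M<M,
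\]
which is impossible.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{T4}]
For (i), the first inequality in \eqref{cancel} gives
\[
|\langle b\rho,\nabla v\rangle|\le\li b\sqrt{D_hN_h}\le D_h+\tfrac14\li b^2N_h.
\]
Then \eqref{identity} and Gr\"onwall's inequality give $N_h=0$.

For (ii), let $\rho$ be any solution and put $f(t)=\lo{b(t)\rho(t)}$. By \eqref{duhamel} and \eqref{heat1},
\[
f(t)\le C\li{b(t)}\int_0^t(t-s)^{-1/2}f(s)\,ds.
\]
Fubini's theorem and the Hardy--Littlewood inequality give
\[
\int_0^Tf\,dt\le C\int_0^T\beta(t)t^{-1/2}dt\int_0^Tf\,dt.
\]
For a small $T$ depending only on $\beta$ and $d$, we conclude that $f=0$, and hence $\rho=0$, on $(0,T)$. Finitely many repetitions cover $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{log}]
Write $L(t)=\log(e/t)$. If $\gamma>\gamma_p$, take $\beta=t^{-1/2}L^a$ with $\gamma_p-1<2a<\gamma-1$. Every $b\in\mathcal S(\beta)$ satisfies the integral condition, and $B$ is comparable to $\sqrt t\,L^a$. Non-uniqueness follows from Theorem~\ref{T4}(i) if $p=2$, from Theorem~\ref{T1}(ii) if $2<p<\infty$, and from Theorem~\ref{T2}(ii) if $p=\infty$.

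For uniqueness we may take $\gamma=\gamma_p$. The case $p=2$ is Theorem~\ref{T4}(i). Otherwise let $\beta=1+(\|b\|_{L^\infty_x})^*$. Since $\beta\le C/t$, we have $\int_0^1\beta^2L^{-\gamma}dt<\infty$. Now $B(t)/t=\int_0^1\beta(\theta t)\,d\theta$ and $L(\theta t)\le L(\theta)L(t)$, so Minkowski's inequality gives
\begin{equation}\label{hardy}
\int_0^1\frac{B^2}{t^2L^\gamma}\,dt<\infty.
\end{equation}

If $\gamma=2$, then \eqref{hardy}, the divergence of $\int_0^1(tL)^{-1}dt$ and the Cauchy--Schwarz inequality imply \eqref{osgood}.

If $\gamma=1$, then \eqref{hardy} and dominated convergence give $\int_s^1B^2t^{-2}dt=o(L(s))$. By the Cauchy--Schwarz inequality again,
\[
\Omega(s)\ge\int_s^1\Big(\frac1t-\frac{18B}{t^{3/2}}\Big)dt=(1-o(1))\log(1/s).
\]
For a nonzero solution, Proposition~\ref{lower} gives $R(s)\ge s^{o(1)}$. But $\beta\in L^q$ for all $q<2$, and $r\in L^p$ with $p>2$. So $R(s)\le Cs^c$ for some $c>0$, a contradiction.
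\end{proof}

\begin{remark}
For drifts that are smooth for positive time, the majorant in Theorem~\ref{T2} need not be monotone. If $\beta$ is any positive, continuous, integrable function on $(0,1]$, the theorem holds with $\mathcal S(\beta)$ in place of $\mathcal R(\beta)$. The proofs of (ii) and (iii) are unchanged. Part (i) then follows as in the appendix of \cite{CL}. Indeed, \eqref{duhamel} gives $\|\rho(t)\|_{\dot H^{-1}}\le CB(t)$, so $\lt{\nabla\rho(t)}\ge c\lt{\rho(t)}^2/B(t)$. Under \eqref{osgood}, the energy equality for positive times then forces $\rho=0$.
\end{remark}

\end{document}
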